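\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Infinite gravitating systems with Poisson initial data]
{Well-posedness of infinite gravitating particle systems in three dimensions with Poisson initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many equal masses in $\R^3$ which start from a Poisson configuration and attract each other by a softened Newtonian force, in a static or an expanding space. We show that almost surely the equations of motion have a unique tempered solution, and that this solution is the limit of periodic $N$-body systems. For every softening length this holds on a deterministic time interval. For large softening length it holds on any prescribed bounded interval, and for all future times if the expansion is exponential. The interaction is neither integrable nor stable, so the energy gives no a priori bound. Its place is taken by a multiscale inequality, proved in Section \ref{s:Eje}, which limits the number of particles that a given amount of uncontrolled mass can accelerate. Conservation of momentum then gives the convergence of the force.
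\end{abstract}

\maketitle

\section{Introduction}

This paper is about the motion of infinitely many gravitating particles in $\R^3$,
\begin{equation}\label{e:Int}
\frac{d}{dt}\big(a^2\dot x_i\big)=-\frac{G}{a}\sum_j\frac{x_i-x_j}{(\e^2+|x_i-x_j|^2)^{3/2}},
\end{equation}
whose initial positions form a Poisson process of unit intensity. Here $G>0$ is the gravitational constant, $\e>0$ is the softening length and $a=a(t)$ is a given scale factor. For $a\equiv1$ these are Newton's equations. In general they are the equations of cosmological $N$-body theory in comoving coordinates \cite{Pe80}. The sum does not converge absolutely, and its meaning is fixed in Section \ref{s:Set}.

\medskip

The construction of the dynamics of infinite particle systems goes back to Lanford \cite{La68}, who treated Lipschitz forces of finite range on the line. Superstable potentials in the plane were treated in \cite{FD77}, and in \cite{BPY99} for infinite range. In three dimensions, \cite{CMP00} proved existence and uniqueness for bounded positive potentials of finite range, and \cite{CMS05} extended this to bounded superstable potentials with an integrable power tail. There are also existence theorems for almost every configuration under a Gibbs measure \cite{La74}, and under a translation invariant measure of finite specific energy \cite{SS85}. In dimension two or more, these results rest on stability of the interaction and on its decay at infinity. Gravity has neither property: $M$ particles in a ball of radius $\e$ have potential energy of order $-M^2$, and the force decays like $|x|^{-2}$.

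For gravity, the field of a \emph{frozen} Poisson configuration is well understood \cite{Ch43,CPPR10}, and \cite{Ki03} explains how the mean density drops out of the force. The evolution of infinite uniform systems is studied in physics through periodic simulations, see for instance \cite{JMS09}. The closest rigorous results that we know concern the Vlasov--Poisson equation, with periodic data \cite{RR94} or with infinite mass and a density decaying at infinity \cite{CM24}. To our knowledge, no existence theorem was available for \eqref{e:Int} with Poisson data, on any time interval.

The problem is not easier for short times in any obvious way. A Poisson configuration contains clumps of every mass, and their collapse times tend to zero. Moreover the natural bootstrap fails. If all particles move by at most $d$, then up to $d^3$ of them may meet, and the resulting bound $d^3t^2$ on the displacement exceeds $d$ when $d$ is large.

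\medskip

We prove that \eqref{e:Int} almost surely has a unique tempered solution on a deterministic interval $[0,T)$, and that periodic systems converge to it at a polynomial rate. Any finite $T$ is allowed if $\e$ is large enough, and so is $T=\infty$ for an exponentially growing scale factor. We do not prove global existence for fixed $\e$ and $a\equiv1$, and we do not treat $\e=0$. The proof never uses the sign of the force. It also gives local well-posedness for every odd $C^2$ force of finite range, stable or not.

\medskip

The main tool is the ejection inequality of Section \ref{s:Eje}. At each scale $L$ we give up all control of some particles, and show that the number of further particles which they can tear away from their neighbours is \emph{linear} in their own number. The inequality passes from the scale $\log^2L$ to the scale $L$. Organizing rare defects into such a hierarchy is an idea familiar from G\'acs' work on reliable automata \cite{Ga86}, and the Lipschitz estimate on good trajectories is in the spirit of \cite{CD08}. In Section \ref{s:Per} we use a quantitative form of Zel'dovich's observation that conservation of momentum limits the effect of small scales on large ones (see \cite{Pe80}). The stability argument of Section \ref{s:Pro} plays a slowly growing Lipschitz constant against a polynomially small error, as in Yudovich's uniqueness theorem \cite{Yu63}.

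\section{Gravitating particles with Poisson initial data}\label{s:Set}

Let $\D=\{1,2,4,\dots\}$. The scales $r,\ell,L,R,n$ below belong to $\D$. An \emph{$r$-cube} is a set $Q=r(z+[0,1)^3)$ with $z\in\Z^3$, and $c_Q$ is its centre. Balls $B(x,r)$ are closed. Fix a smooth radial function $\chi$ which equals $1$ on $B(0,\frac12)$ and is supported in $B(0,1)$. We study
\begin{equation}\label{e:Eqn}
\begin{cases}
\displaystyle \frac{d}{dt}\big(a^2\dot x_i\big)=\frac1a\lim_{R\to\infty}\sum_j\chi\Big(\frac{x_i-x_j}{R}\Big)K(x_i-x_j),\\[2mm]
x_i(0)=q_i,\qquad \dot x_i(0)=v_i,
\end{cases}
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(i)] $K(x)=K_\e(x)=-Gx(\e^2+|x|^2)^{-3/2}$.
\item[(ii)] $a$ is a positive $C^1$ function on $[0,\infty)$ with $a(0)=1$.
\item[(iii)] $(q_i)$ is a Poisson process of unit intensity. The $v_i$ are i.i.d., independent of $(q_i)$, with mean zero and $\E e^{c|v_i|}<\infty$ for some $c>0$.
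\end{itemize}
Both Maxwellian velocities and the cold start $v_i=0$ are covered. A uniform distribution of mass exerts no force under the symmetric summation in \eqref{e:Eqn}.

\begin{defn}
A \emph{solution} on $[0,T)$ is a family of $C^2$ curves for which the limit in \eqref{e:Eqn} exists and the equation holds, for all $i$ and $t$. It is \emph{tempered} if there are $C,p<\infty$ and $b<2$ such that, for all $i$, $y\in\R^3$ and $t\in[0,T)$,
\begin{equation}\label{e:Tem}
|x_i(t)-q_i|\le C\log^p(e+|q_i|),\qquad
\#\{j:|x_j(t)-y|\le1\}\le C\log^b(e+|y|).
\end{equation}
\end{defn}

The \emph{$n$-system} is obtained by keeping the initial data in $\Lambda_n=[-n,n)^3$, extending them periodically, and replacing the limit in \eqref{e:Eqn} by its term with $R=n$. It reduces to finitely many equations with a bounded Lipschitz force. Its periodic solution is denoted by $(x_i^n)$.

\medskip

We can now state our results.

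\begin{thm}\label{t:Mai}
In each of the following cases, Eq. \eqref{e:Eqn} almost surely has exactly one tempered solution on $[0,T)$.
\begin{enumerate}
\item $\e>0$ is arbitrary and $T>0$ is small enough, depending only on $\e$, $G$, $a$ and the law of $v_i$.
\item $T\in(0,\infty]$ satisfies $\int_0^T(a^{-1}+a^{-2})\,dt<\infty$ and $\e$ is large enough, depending only on $T$, $G$, $a$ and the law of $v_i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:App}
In both cases the solution satisfies \eqref{e:Tem} with $p=4$ and $b=3/2$. Almost surely, for all large $n$,
\[
\sup_{0\le t<T}|x_i^n(t)-x_i(t)|\le Cn^{-1/60}\qquad\text{whenever }|q_i|\le\sqrt n.
\]
\end{thm}

After a change of time, both theorems follow from a statement about general forces. Let $g\ge0$ be continuous on $[0,1)$ with $\int_0^1g\le1$. With initial data as in (iii), consider
\begin{equation}\label{e:Gen}
\ddot x_i=g(t)\lim_{R\to\infty}\sum_j\chi\Big(\frac{x_i-x_j}{R}\Big)K(x_i-x_j),\qquad 0\le t<1.
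\end{equation}

\begin{thm}\label{t:Gen}
For every $C_*\ge2$ there is $\kappa>0$ with the following property. Suppose that $K\in C^2(\R^3;\R^3)$ is odd, that $\E e^{|v_i|/C_*}\le C_*$, and that
\begin{equation}\label{e:Ker}
|\nabla^mK(x)|\le C_*(1+|x|)^{-2-m}\quad(m=0,1,2),\qquad |K|+|\nabla K|\le\kappa.
\end{equation}
Then the conclusions of Theorems \ref{t:Mai} and \ref{t:App} hold for Eq. \eqref{e:Gen} with $T=1$.
\end{thm}

\begin{rem}
The smallness in \eqref{e:Ker} concerns only the core of the force. Its Newtonian tail may be arbitrarily strong.
\end{rem}

From now on we work with \eqref{e:Gen}, and constants $C$ depend only on $C_*$ and $\chi$ unless we say otherwise. Put $k_1=\chi K$ and $k_r=(\chi(\cdot/r)-\chi(2\,\cdot/r))K$ for $r\ge2$. Then $\sum_{r\le R}k_r=\chi(\cdot/R)K$. Each $k_r$ is odd and supported in $B(0,r)$, and
\begin{equation}\label{e:kr}
|\nabla^mk_r|\le Cr^{-2-m},\qquad \int\nabla^mk_r\,dx=0\qquad(m=0,1,2).
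\end{equation}
We write
\[
\mu_t=\sum_j\delta_{x_j(t)},\qquad \nu_t=\mu_t-dx,\qquad F_r(t,\cdot)=k_r*\mu_t=k_r*\nu_t,\qquad \psi_i=x_i-q_i,
\]
and
\[
Jf(t)=\int_0^t(t-s)g(s)f(s)\,ds.
\]
The equation becomes $\psi_i(t)=tv_i+J\big[\sum_rF_r(\cdot,x_i)\big](t)$. Note that $J1\le1$, and that $Jf$ is nondecreasing if $f\ge0$.

Let $\omega(t)=t+\int_0^tg\le2$. Since $(t-s)g(s)\,ds\le(\omega(t)-\omega(s))\,d\omega(s)$, we have
\begin{equation}\label{e:Jexp}
Je^{\beta\omega}\le\beta^{-2}e^{\beta\omega}\qquad(\beta>0)
\end{equation}
and $J^m1\le\omega^{2m}/(2m)!$. By iteration, if $X\ge0$ is locally bounded and $h$ is nondecreasing, then
\begin{equation}\label{e:Gro}
X\le h+\Lambda JX\quad\Longrightarrow\quad X\le e^{2\sqrt\Lambda}\,h.
\end{equation}
The square root in \eqref{e:Gro} will be essential twice.

\section{An ejection inequality}\label{s:Eje}

In this section and the next we consider one $n$-system and drop the superscript $n$. All periodic copies count as particles, and $F_r=0$ for $r>n$. Define
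\[
\phi_r(t,x)=\sup_{|y-x|\le r}\big(r^{-1}|F_r(t,y)|+|\nabla F_r(t,y)|\big),\qquad
\Phi_r^i=J[\phi_r(\cdot,x_i(\cdot))].
\]
By \eqref{e:kr},
\begin{equation}\label{e:Cru}
\phi_r(t,x)\le Cr^{-3}\mu_t(B(x,2r)).
\end{equation}
Considering $|x-y|\le r$ and $|x-y|>r$ separately, we also get
\begin{equation}\label{e:Lip}
|F_r(t,x)-F_r(t,y)|\le|x-y|\,(\phi_r(t,x)+\phi_r(t,y)).
\end{equation}
The strain of particle $i$ at scale $L$ is the sum of a near and a distant part:
\[
\sigma_L^i=N_L^i+D_L^i,\qquad
N_L^i(t)=\frac1L\Big(t|v_i|+\sum_{r\le L}r\,\Phi_r^i(t)\Big),\qquad
D_L^i(t)=\sum_{r>L}\Phi_r^i(t).
\]
It is continuous and nondecreasing in $t$, and nonincreasing in $L$. We call $i$ \emph{$L$-anchored} at time $t$ if $\sigma_L^i(t)\le1/100$. An anchored particle is anchored at all larger scales.

\medskip

\emph{Constants.} Put
\[
\gamma=\tfrac1{25},\qquad \theta(t)=\tfrac1{200}e^{\beta(\omega(t)-2)},
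\]
so that $\theta\le1/200$ and $J\theta\le\beta^{-2}\theta$ by \eqref{e:Jexp}. We take $\beta$ so large that
\begin{equation}\label{e:Sum}
\sum_{s\in\D}\min(1,s/r)\,s^{-\zeta}\le\tfrac14\beta\,r^{-\zeta}\qquad\big(r\in\D,\ \zeta\in\{\gamma,\tfrac34\}\big).
\end{equation}
We also take $\beta$ larger than the constants $C_1$ in \eqref{e:Fie} and $C_2$ in \eqref{e:Hol}, which do not depend on any of the present choices. Next we take $L_0\ge2^{20}$ large, in particular so that
\begin{equation}\label{e:L0}
r^{-1/20}\le\tfrac12\theta(0)r^{-\gamma}\qquad(r\ge L_0).
\end{equation}
Then we take $L_1$ large, and finally $\kappa$ small. For $L>L_1$ let $\ell=\ell(L)$ be the element of $\D$ in $[\log^2L,2\log^2L)$. We may assume that $\ell\ge L_0$ and $(\ell/L)^\gamma\le1/4$.

\medskip

\emph{Seeds.} For an $s$-cube $P$ let $e(P)=(|\nu_0(P)|-s^{29/10})_+$. For $L\ge L_0$, an $L$-cube $Q$ is a \emph{seed} if at least one of the following holds:
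\begin{itemize}
\item[(S1)] $\mu_0(Q)>2L^3$;
\item[(S2)] $|v_i|>L^{9/10}$ for some $q_i\in Q$;
\item[(S3)] $L>L_1$ and
\[
\sum_{\substack{\ell\text{-cubes }P\subset Q\\ P\text{ a seed}}}(\mu_0(P)+\ell^3)
+\sum_{\ell^{9/10}\le s\le L}\ \sum_{s\text{-cubes }P\subset Q}e(P)>L^{9/10}.
\]
\end{itemize}
This recursive definition involves only the initial data in $Q$. Seeds are rare, by Lemma \ref{l:See} in the appendix.

\medskip

\emph{Regular particles.} If the $L$-cube containing $q_i$ is a seed, put $\tau_L^i=0$. Otherwise put
\[
\tau_L^i=\inf\{t<1:\max(N_L^i(t),D_L^i(t))\ge\theta(t)L^{-\gamma}\}>0,
\]
with $\inf\emptyset=\infty$. The particle is \emph{$L$-regular} at times $t<\tau_L^i$ and \emph{$L$-irregular} from then on. An $L$-regular particle is $L$-anchored. We say that $i$ is \emph{$L$-ejected} at the time $\tau=\tau_L^i$ if $0<\tau<1$ and $N_L^i(\tau)=\theta(\tau)L^{-\gamma}$.

For an $L$-cube $Q$, let $E_Q(t)$ be the number of particles which start in $Q$ and are $L$-ejected by time $t$. The uncontrolled mass attached to $Q$ is
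\begin{align*}
I_Q(t)={}&L^3\,1_{\{Q\text{ is a seed}\}}+\#\{L\text{-irregular }j:\ q_j\in Q\}\\
&+\#\{L\text{-irregular }j:\ |x_j-x_i|\le2L\text{ for some $L$-anchored $i$ with }q_i\in Q\},
\end{align*}
everything being evaluated at time $t$.

\medskip

The aim of this section is Proposition \ref{p:Eje}. It rests on two lemmas. The first says that anchored particles move almost rigidly, and the second compares the density at time $t$ with a translate of the initial one. All three statements are deterministic.

\begin{prop}\label{p:Eje}
For $L_0\le L\le n$, every $L$-cube $Q$ and every $t<1$,
\begin{equation}\label{e:Eje}
E_Q(t)\le\sqrt L\sum_{L\text{-cubes }Q'}e^{-|c_Q-c_{Q'}|/L}\,JI_{Q'}(t).
\end{equation}
If moreover $L>L_1$, no $L$-cube is a seed, and all particles are $L$-regular on $[0,1)$, then for all $i$ and $t$,
\begin{equation}\label{e:Loc}
\mu_t(B(x_i(t),2))\le CL^{91/100},\qquad \sum_{r\le L}|F_r(t,x_i(t))|\le CL.
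\end{equation}
\end{prop}

\begin{lem}\label{l:Rig}
If $i$ and $j$ are $r$-anchored at time $t$, then at that time
\[
|\psi_i-\psi_j|\le2(\sigma_r^i+\sigma_r^j)(r+|q_i-q_j|).
\]
In particular, $|x_i-x_j|\le4r$ implies $|q_i-q_j|\le5r$.
\end{lem}

\begin{lem}\label{l:Tra}
Let $\G$ be a set of particles which are $r$-anchored at time $t$. Let $x\in\R^3$ and $j_0\in\G$ satisfy $|x_{j_0}(t)-x|\le2r$. Every $f$ supported in $B(x,2r)$ with $|\nabla f|\le r^{-4}$ has a translate $h$, supported in $B(q_{j_0},5r)$, such that
\begin{align*}
|\nu_t(f)-\nu_0(h)|\le Cr^{-3}\Big(&\sum_{j\in\G,\ |q_j-q_{j_0}|\le5r}\sigma_r^j(t)\\
&+\#\{j\notin\G:\ |q_j-q_{j_0}|\le5r\text{ or }|x_j(t)-x|\le2r\}\Big).
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:Rig}]
Let $m=\sup_{s\le t}|\psi_i(s)-\psi_j(s)|$. In the equation of motion, bound the forces of range at most $r$ separately for the two particles, and use \eqref{e:Lip} for the others. This gives
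\[
m\le r(N_r^i+N_r^j)+(D_r^i+D_r^j)(|q_i-q_j|+m).
\]
Since $D_r^i+D_r^j\le1/50$, the first claim follows. It implies $|q_i-q_j|\le|x_i-x_j|+(r+|q_i-q_j|)/25$, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Tra}]
Let $\G'=\{j\in\G:|q_j-q_{j_0}|\le5r\}$, and let $j_*$ minimize $\sigma_r^j(t)$ over this finite set. By Lemma \ref{l:Rig},
\[
|\psi_j-\psi_{j_*}|\le44\,r\sigma_r^j\le r/2\qquad(j\in\G').
\]
Put $h=f(\cdot+\psi_{j_*})$. The case $j=j_0$ shows that $h$ is supported in $B(q_{j_0},5r)$. As $f$ and $h$ have the same integral,
\[
\nu_t(f)-\nu_0(h)=\sum_j\big(f(q_j+\psi_j)-f(q_j+\psi_{j_*})\big).
\]
A term with $j\in\G'$ is at most $44r^{-3}\sigma_r^j$ in absolute value. A term with $j\in\G\setminus\G'$ vanishes, because $|x_j-x_{j_0}|>4r$ by Lemma \ref{l:Rig}. For $j\notin\G$ we use $|f|\le2r^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Eje}]
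We argue by induction on $L$. If $Q$ is a seed then $E_Q=0$, so we assume that it is not.

\medskip

\emph{Step 1. The scales $L\le L_1$.} Let $i$ start in $Q$ and be $L$-regular. By Lemma \ref{l:Rig} and (S1), at most $CL^3$ regular particles lie within distance $2L$ of $x_i$. At most $I_Q$ irregular ones do. The last condition in \eqref{e:Ker} gives $\phi_r(t,x_i)\le C\kappa(L^3+I_Q(t))$ for $r\le L$. Hence
\[
N_L^i(t)\le L^{-1/10}+C\kappa\,(L^3+JI_Q(t))\qquad(t\le\tau_L^i).
\]
By \eqref{e:L0}, an ejection by time $t$ forces $C\kappa(L^3+JI_Q(t))\ge\frac12\theta(0)L^{-\gamma}$. If $\kappa$ is small in terms of $L_1$, this implies $JI_Q(t)\ge2L^3\ge E_Q(t)$.

\medskip

\emph{Step 2. Counting.} Let $L>L_1$, and assume \eqref{e:Eje} at the scale $\ell$. Put
\[
M=L^{9/10},\qquad w(q)=e^{-|q-c_Q|/L},\qquad w_i=w(q_i),\qquad I=\sum_{Q'}w(c_{Q'})I_{Q'},
\]
the sum being over $L$-cubes. The weight $w$ changes by a bounded factor over distances $O(L)$, and $\sum_{Q'}w(c_{Q'})\le C$.

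Let $\tau_i=\min(\tau_\ell^i,\tau_L^i)$ and $\G=\G(t)=\{i:t<\tau_i\}$. Members of $\G$ are anchored at all scales $r\ge\ell$, and they start in $\ell$-cubes that are not seeds. By (S1) and Lemma \ref{l:Rig}, for $r\ge\ell$ and $z\in\R^3$,
\begin{equation}\label{e:Den}
\#\{i\in\G:|q_i-z|\le10r\}+\#\{i\in\G:|x_i(t)-z|\le2r\}\le Cr^3.
\end{equation}
Let $\phi_r^+=(\phi_r-\beta\theta r^{-\gamma})_+$, and define the nondecreasing functions
\begin{gather*}
W_i=\sum_{\ell<r\le L}J\big[1_{[0,\tau_i)}\,\phi_r^+(\cdot,x_i(\cdot))\big],\qquad V=\sum_iw_iW_i,\\
U(t)=\sum_iw_i\,1_{\{\tau_L^i>0,\ \tau_\ell^i\le\min(t,\tau_L^i)\}}.
\end{gather*}
Finally let $Y=U+V+I+M$. These functions are bounded, by periodicity.

A particle outside $\G(t)$ is either $L$-irregular or counted in $U(t)$. Therefore
\begin{equation}\label{e:Ca}
\sum_{j\notin\G}w_j\le CY.
\end{equation}
Let $\widehat w_j$ be the largest $w_i$ among the $L$-anchored $i$ with $|x_i-x_j|\le2L$, and $\widehat w_j=0$ if there is no such $i$. If $j$ is $L$-regular, then $\widehat w_j\le Cw_j$ by Lemma \ref{l:Rig}. If $j$ is $L$-irregular and $\widehat w_j>0$, then $j$ is counted in $I_{Q'}$, where $Q'$ is the starting cube of the maximizing $i$. Thus
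\begin{equation}\label{e:Cb}
\sum_{j\notin\G}\widehat w_j\le CY.
\end{equation}
For each $s\in\D$ with $\ell^{9/10}\le s\le L$ we also have
\begin{equation}\label{e:Cc}
\sum_{\substack{\ell\text{-cubes }P\\ P\text{ a seed}}}w(c_P)\,\ell^3+\sum_{s\text{-cubes }P}w(c_P)\,e(P)\le CY.
\end{equation}
Indeed, inside an $L$-cube $Q'$ which is not a seed, both unweighted sums are at most $M$, by (S3). Inside a seed they are at most $\mu_0(Q')+L^3\le I_{Q'}$.

\medskip

\emph{Step 3. The field at intermediate scales.} Let $\tau_i>0$ and $t\le\tau_i$. From $\phi_s\le\beta\theta s^{-\gamma}+\phi_s^+$, $J\theta\le\beta^{-2}\theta$ and \eqref{e:Sum} we get
\begin{equation}\label{e:Mid}
\sum_{\ell<s\le L}\min(1,s/r)\,\Phi_s^i(t)\le\tfrac14\theta(t)r^{-\gamma}+W_i(t)\qquad(\ell\le r\le L).
\end{equation}
The strain $\sigma_r^i$ is the sum of the left side, of $(\ell/r)N_\ell^i$ and of $D_L^i$. Hence
\begin{equation}\label{e:Str}
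\sigma_r^i\le3\theta r^{-\gamma}+W_i\qquad(i\in\G,\ \ell\le r\le L).
\end{equation}

Let $\ell<r\le L$, and let $r'$ be the element of $\D$ in $(\frac12r^{19/20},r^{19/20}]$. Then $r'\ge\ell^{9/10}$. Suppose that $j_0\in\G$ and $|x_{j_0}-x|\le2r$. For $|y-x|\le r$, the components of $r^{-1}k_r(y-\cdot)$ and $\nabla k_r(y-\cdot)$ have mean zero, and up to a constant factor they are admissible in Lemma \ref{l:Tra}. We bound the strains by \eqref{e:Str} and \eqref{e:Den}, and the term $\nu_0(h)$ by Lemma \ref{l:Ini} of the appendix and \eqref{e:L0}. The result is
\begin{equation}\label{e:Fie}
\phi_r(t,x)\le C_1\theta(t)r^{-\gamma}+Cr^{-3}Z_r(x,j_0),
\end{equation}
where
\begin{align*}
Z_r(x,j_0)={}&\sum_{j\in\G,\ |q_j-q_{j_0}|\le5r}W_j+\#\{j\notin\G:|q_j-q_{j_0}|\le5r\}\\
&+\#\{j\notin\G:|x_j-x|\le2r\}+\sum_{\substack{r'\text{-cubes }P\\ P\cap B(q_{j_0},5r)\ne\emptyset}}e(P).
\end{align*}
Since $\beta\ge C_1$, it follows that $\phi_r^+(t,x)\le Cr^{-3}Z_r(x,j_0)$.

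\medskip

\emph{Step 4. A linear inequality for $U+V$.} Take $x=x_i$ and $j_0=i$, multiply by $w_i$, and sum over $i\in\G$. By \eqref{e:Den}, each particle $j$ and each cube $P$ occurs in $Z_r(x_i,i)$ for at most $Cr^3$ indices $i$. So \eqref{e:Ca}--\eqref{e:Cc} give $\sum_{i\in\G}w_i\phi_r^+(t,x_i)\le CY(t)$. Summing over $r$, we obtain
\begin{equation}\label{e:V}
V\le C(\log L)\,JY.
\end{equation}

A particle counted in $U(t)$ is of one of three kinds.

(a) It starts in a seed $\ell$-cube inside an $L$-cube which is not a seed. By (S3), such particles have total weight at most $CM$.

(b) Its distant strain $D_\ell^i$ equals $\theta\ell^{-\gamma}$ at the time $\tau_\ell^i=\tau_i>0$. At that time $D_L^i\le\theta L^{-\gamma}\le\frac14\theta\ell^{-\gamma}$. So \eqref{e:Mid} with $r=\ell$ gives $W_i(t)\ge\frac12\theta(0)\ell^{-\gamma}$. Such particles have total weight at most $C\ell^\gamma V(t)$.

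(c) It is $\ell$-ejected by time $t$. By the induction hypothesis and $\ell\le L/2$, such particles have total weight at most
\[
C\sum_{\ell\text{-cubes }P}w(c_P)E_P(t)\le C\sqrt\ell\;J\Big[\sum_{\ell\text{-cubes }P}w(c_P)I_P\Big](t).
\]
We claim that the sum in brackets is at most $CY$. The first two terms of $I_P$ are handled by \eqref{e:Cc} and \eqref{e:Ca}. For the third, fix an $\ell$-irregular particle $j$. By Lemma \ref{l:Rig}, the $\ell$-anchored particles within distance $2\ell$ of $x_j$ start within $5\ell$ of each other. They are also $L$-anchored. Thus $j$ is counted for boundedly many $P$, each with $w(c_P)\le C\widehat w_j$, and \eqref{e:Cb} proves the claim.

Since $\ell<2\log^2L$, the three bounds and \eqref{e:V} yield
\[
U+V\le CM+C(\log L)^{3/2}\,J[U+V+I+M].
\]
Now apply \eqref{e:Gro}. It costs a factor $\exp(C(\log L)^{3/4})$, so for $L_1$ large,
\begin{equation}\label{e:UV}
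U+V\le L^{1/100}(M+JI).
\end{equation}

\medskip

\emph{Step 5. Removing the term $M$.} Suppose first that $JI(t)\ge M$. Let $i$ start in $Q$ and be $L$-ejected by time $t$. If $\tau_\ell^i\le\tau_L^i$, then $i$ is counted in $U(t)$. Otherwise \eqref{e:Mid} with $r=L$ gives, at the time $\tau_L^i$,
\[
\theta L^{-\gamma}=N_L^i\le(\ell/L)\,\theta\ell^{-\gamma}+\tfrac14\theta L^{-\gamma}+W_i\le\tfrac12\theta L^{-\gamma}+W_i,
\]
so that $W_i(t)\ge\frac12\theta(0)L^{-\gamma}$. Therefore, by \eqref{e:UV},
\[
E_Q(t)\le CL^\gamma(U+V)(t)\le CL^{1/20}JI(t)\le\sqrt L\,JI(t).
\]

Suppose next that $JI(t)<M$. We show that $E_Q(t)=0$. By \eqref{e:UV}, $U+V\le2L^{91/100}$ on $[0,t]$, and hence $JY(t)\le CL^{91/100}$. Let $i$ start in $Q$. As long as $i$ is $L$-regular,
\begin{equation}\label{e:Poi}
\mu_s(B(x_i,2\ell))\le CY(s),\qquad
\phi_r(s,x_i)\le\beta\theta(s)r^{-\gamma}+Cr^{-3}Y(s)\quad(r\le L).
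\end{equation}
To see this, note that by \eqref{e:Cb} at most $CY$ particles outside $\G$ lie within distance $2L$ of $x_i$. Together with \eqref{e:Den} and $\ell^3\le M$, this gives the first bound. By \eqref{e:Cru} it also gives the second, if $r\le\ell$ or if $B(x_i,2r)$ contains no member of $\G$. In the remaining case pick $j_0\in\G$ in that ball. Then $|q_{j_0}-q_i|\le5L$ by Lemma \ref{l:Rig}, so $Z_r(x_i,j_0)\le CY$ by \eqref{e:Ca}--\eqref{e:Cc}, and \eqref{e:Fie} applies.

From \eqref{e:Poi}, (S2) and \eqref{e:Sum}, for $s\le\min(t,\tau_L^i)$ and $L_1$ large,
\[
N_L^i(s)\le L^{-1/10}+\tfrac14\theta(s)L^{-\gamma}+CL^{-9/100}<\theta(s)L^{-\gamma}.
\]
So $i$ is not ejected by time $t$, and \eqref{e:Eje} is proved.

Under the additional assumptions of the proposition, $I\equiv0$. Then $Y\le CL^{91/100}$ by \eqref{e:UV}, and \eqref{e:Loc} follows from \eqref{e:Poi} and $|F_r|\le r\phi_r$.
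\end{proof}

\section{A priori bounds for the periodic systems}\label{s:Per}

Here we apply the ejection inequality at a scale where the period cell contains no seed. The outcome is the following.

\begin{prop}\label{p:Per}
Almost surely, for all large $n$, the $n$-system satisfies, for all $i$, $y\in\R^3$ and $t<1$,
\begin{gather}
|x_i(t)-q_i|\le\log^4n,\qquad \mu_t(B(y,1))\le\log^{3/2}n,\label{e:P1}\\
|F_r(t,y)|\le r^{-1/4}\log^5n,\qquad |\nabla F_r(t,y)|\le r^{-3/4}\log^2n\qquad(r\ge\log^2n).\label{e:P2}
\end{gather}
\end{prop}

Randomness enters only through the next lemma, whose proof is deferred to the appendix. In this section $L$ is the element of $\D$ in $[\log^{3/2}n,2\log^{3/2}n)$.

\begin{lem}\label{l:Goo}
Almost surely, for all large $n$, the initial data of the $n$-system have the following properties. No $L$-cube is a seed. If $L\le r\le n$ and $f$ is supported in a ball of radius $5r$, then
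\begin{align}
|\nabla f|\le r^{-4}\quad&\Longrightarrow\quad|\nu_0(f)|\le CL^{9/10}r^{-1},\label{e:G1}\\
|\nabla^2f|\le r^{-5}\quad&\Longrightarrow\quad|\nu_0(f)|+\Big|\sum_iv_i\cdot\nabla f(q_i)\Big|\le CL^2r^{-3/2}.\label{e:G2}
\end{align}
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:Per}]
\emph{Step 1. All particles stay $L$-regular.} Put $\alpha_r=L^{-\gamma}(L/r)^{3/4}$. Let $t_*$ be the first time at which some particle is $L$-irregular, or $\sup_x\phi_r(t,x)\ge\beta\theta(t)\alpha_r$ for some $r>L$. Set $t_*=\infty$ if there is no such time. By periodicity, only finitely many continuous functions of $t$ are involved.

Let $t<1$ and $t\le t_*$. Then $N_L^i\le\theta L^{-\gamma}$, and $\Phi_r^i\le\theta\alpha_r/\beta$ for $r>L$. By \eqref{e:Sum}, all particles satisfy
\begin{equation}\label{e:Top}
D_L^i\le\tfrac14\theta L^{-\gamma},\qquad \sigma_r^i\le2\theta\alpha_r\quad(r\ge L).
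\end{equation}
Apply Lemma \ref{l:Tra}, with $\G$ the set of all particles, and then \eqref{e:G1}. For large $n$ we have $L^{9/10}/r\le\theta(0)\alpha_r$. Hence, for $L\le r\le n$ and every $f$ supported in $B(x,2r)$ with $|\nabla f|\le r^{-4}$,
\begin{equation}\label{e:Hol}
|\nu_t(f)|+\phi_r(t,x)\le C_2\theta(t)\alpha_r,
\end{equation}
provided that $B(x,2r)$ contains a particle.

This proviso always holds. Indeed, take in \eqref{e:Hol} a nonnegative $f$ supported in $B(x,r)$ whose integral is a positive absolute constant. Since $\alpha_r\le L^{-\gamma}$ is small, $B(x,r)$ contains a particle whenever $B(x,2r)$ does. So the distance from $x$ to the nearest particle takes no value in $(r,2r]$. It is continuous and vanishes somewhere, and hence it never exceeds $r$.

Suppose that $t_*<1$. All $I_Q$ at the scale $L$ vanish before $t_*$, so by \eqref{e:Eje} no particle is ejected at $t_*$. The other two possibilities are excluded by \eqref{e:Top}, and by \eqref{e:Hol} with $C_2<\beta$. Thus $t_*=\infty$.

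Consequently \eqref{e:Loc} and \eqref{e:Hol} hold on $[0,1)$. They give the second bounds in \eqref{e:P1} and \eqref{e:P2}. By Lemma \ref{l:Rig}, every ball of radius $r\ge L$ contains at most $Cr^3$ particles at each time.

\medskip

\emph{Step 2. Decay of the force.} The bound \eqref{e:Hol} controls relative accelerations, but it does not make $F_r$ summable. To improve it we use smoother test functions. Let $m(t)$ be the supremum of $r^{5/4}|\nu_{t'}(f)|$ over $t'\le t$, over $L\le r\le n$, and over all $f\in C^2$ supported in a ball of radius $2r$ with $|\nabla^2f|\le r^{-5}$. This is a bounded nondecreasing function of $t$.

Let $s\in\D$, $L\le s\le r\le n$, and let $h$ be supported in a ball of radius $3r$. A partition of unity at the scale $s$, combined with \eqref{e:Hol} or with the definition of $m$, shows that
\begin{align}
|h|+s|\nabla h|\le A\quad&\Longrightarrow\quad|\nu_t(h)|\le CAr^3\alpha_s,\label{e:U1}\\
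|h|+s|\nabla h|+s^2|\nabla^2h|\le A\quad&\Longrightarrow\quad|\nu_t(h)|\le CAr^3s^{-5/4}m(t).\label{e:U2}
\end{align}
In particular,
\begin{equation}\label{e:Fs}
|F_s|\le C\min\big(L^{3/4}s^{1/4},\ m\,s^{-1/4}\big)\qquad(s>L).
\end{equation}
The sum of the right side over $s$ is at most $C(L^{3/4}m)^{1/2}$. With \eqref{e:Loc} and (S2), this gives
\begin{equation}\label{e:Vel}
|\dot x_i(t)|^2\le C\big(L^2+L^{3/4}m(t)\big).
\end{equation}

Take $f$ as in the definition of $m$. Then
\[
\frac{d^2}{dt^2}\nu_t(f)=\sum_i\nabla^2f(x_i)[\dot x_i,\dot x_i]+g(t)\sum_{s\in\D}\mu_t(\nabla f\cdot F_s).
\]
By \eqref{e:Vel} and $r\ge L$, the first sum is at most $C(L^2+m)r^{-5/4}$ in absolute value. By \eqref{e:Fs}, the scales $s>r$ contribute at most $Cr^{-1}\sum_{s>r}ms^{-1/4}\le Cmr^{-5/4}$ to the second.

For $s\le r$ we use that $k_s$ is odd, which is the conservation of momentum. Put
\[
h_s(x,y)=\tfrac12(\nabla f(x)-\nabla f(y))\cdot k_s(x-y).
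\]
This function vanishes unless $|x-y|\le s$ and $x$ lies in a fixed ball of radius $3r$, and
\[
|h_s|+s|\nabla_xh_s|+s|\nabla_yh_s|+s^2|\nabla_x\nabla_yh_s|\le Cr^{-5}s^{-1}.
\]
If $s\le L$, then $|\mu_t(\nabla f\cdot F_s)|=|\iint h_s\,d\mu_t\,d\mu_t|\le CL^3r^{-2}s^{-1}$. If $L<s\le r$, we write
\[
\mu_t(\nabla f\cdot F_s)=\iint h_s\,d\nu_t\,d\nu_t+\nu_t(f_s),\qquad
f_s(y)=\int\nabla f(x)\cdot k_s(x-y)\,dx.
\]
Applying \eqref{e:U1} first in $y$, on a ball of radius $s$, and then in $x$, we bound the double integral by $C(s/r)^2\alpha_s^2\le CL^{3/2}s^{1/2}r^{-2}$. In $f_s$ we let derivatives fall on $k_s$, and subtract $\nabla f(y)$ from $\nabla f(x)$, which \eqref{e:kr} allows. This gives $|\nabla^jf_s|\le Cr^{-5}s^{2-j}$ for $j\le2$. So $|\nu_t(f_s)|\le Cms^{3/4}r^{-2}$ by \eqref{e:U2}.

Summing over $s$, we arrive at
\[
\Big|\frac{d^2}{dt^2}\nu_t(f)\Big|\le C(1+g(t))\,(L^3+m(t))\,r^{-5/4}.
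\]
The initial value and the initial derivative of $\nu_t(f)$ are bounded by \eqref{e:G2}. Hence $m(t)\le CL^3+C\int_0^t(1+g)m$, and Gronwall's lemma gives $m\le CL^3$. The first bounds in \eqref{e:P1} and \eqref{e:P2} now follow from \eqref{e:Vel} and \eqref{e:Fs}.
\end{proof}

\section{Proofs of Theorems \ref{t:Mai}, \ref{t:App} and \ref{t:Gen}}\label{s:Pro}

Fix a sample for which Lemma \ref{l:Goo} and Proposition \ref{p:Per} hold. Constants may now depend on the sample and on the exponents $p,b$. Both existence and uniqueness come from one comparison of relative motions.

\begin{lem}\label{l:Sta}
Let $p\ge2$ and $0<b<2$, let $n$ be large, and put $\Delta=\log^pn$. Let $(x_i)$ and $(y_i)$ be two families of continuous curves on $[0,1)$, indexed by the particles with $|q_i|<n$. Assume the following for $z=x$ and for $z=y$.
\begin{itemize}
\item[(i)] $|z_i-q_i|\le\Delta$, and every unit ball contains at most $\log^bn$ of the points $z_i(t)$.
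\item[(ii)] For $|q_i|\le3n/4$,
\[
z_i=q_i+tv_i+J\Big[\sum_{r\le\sqrt n}\ \sum_{l}k_r(z_i-z_l)+\eta_i^z\Big],
\]
where the remainders satisfy $|\eta_i^z-\eta_j^z|\le n^{-1/3}|z_i-z_j|$.
\end{itemize}
Then $\delta_i=x_i-y_i$ satisfies
\[
|\delta_i(t)-\delta_j(t)|\le n^{-1/13}(1+|q_i-q_j|)^{1/2}\qquad(|q_i|\le\sqrt n,\ |q_j|<n,\ t<1).
\]
\end{lem}

\begin{proof}
Define
\[
H(t)=\max_{i,j}\ e^{-|q_i|/\sqrt n}\,\frac{|\delta_i(t)-\delta_j(t)|}{(\Delta+|q_i-q_j|)^{1/2}}.
\]
Since $|\delta_i|\le2\Delta$, pairs with $|q_i|>n/2$ or $|q_i-q_j|>\sqrt n$ contribute at most $n^{-1/12}$. Take any other pair, and put
\[
\rho=\Delta+|q_i-q_j|,\qquad \widehat H=e^{|q_i|/\sqrt n}H.
\]
We estimate the right side of the equation for $\delta_i-\delta_j$ scale by scale. By Lemma \ref{l:Goo} and (S1), a ball of radius $r\ge\Delta$ contains at most $Cr^3$ of the initial positions.

Let $r\le\rho$. The difference $k_r(x_i-x_l)-k_r(y_i-y_l)$ vanishes unless $|q_l-q_i|\le3\rho$, and then it is at most $Cr^{-3}\widehat H\rho^{1/2}$. The number of nonzero terms is at most $Cr^3\log^bn$, and at most $Cr^3$ if $r\ge\Delta$. The same holds with $j$ in place of $i$. These scales therefore contribute at most
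\[
C(\log^bn\,\log\Delta+\log n)\,\widehat H\rho^{1/2}.
\]

Let $\rho<r\le\sqrt n$. Since $|x_i-x_j|\le2\rho$, \eqref{e:kr} gives
\begin{multline*}
|k_r(x_i-x_l)-k_r(x_j-x_l)-k_r(y_i-y_l)+k_r(y_j-y_l)|\\
\le Cr^{-3}|\delta_i-\delta_j|+Cr^{-4}\rho\,|\delta_j-\delta_l|.
\end{multline*}
Only the $O(r^3)$ particles with $|q_l-q_j|\le4r$ matter. So the scale $r$ contributes at most $C\widehat H(\rho^{1/2}+\rho r^{-1/2})$, and all these scales together at most $C(\log n)\widehat H\rho^{1/2}$.

The remainders contribute at most $4n^{-1/3}\rho\le Cn^{-1/12}\rho^{1/2}$. Altogether,
\[
H\le Cn^{-1/12}+\Lambda JH,\qquad \Lambda=C(\log^bn\,\log\Delta+\log n)=o(\log^2n).
\]
By \eqref{e:Gro}, $H\le n^{-1/12+o(1)}$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gen}]
\emph{Existence and convergence.} By Proposition \ref{p:Per}, the $n$-system and the $2n$-system satisfy the assumptions of Lemma \ref{l:Sta} with $p=5$, $b=7/4$ and $\eta_i=\sum_{r>\sqrt n}F_r(\cdot,x_i)$. Here we use that a particle with $|q_l|\ge n$ never comes within distance $\sqrt n$ of one with $|q_i|\le3n/4$.

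Let $\FF_i^n=\sum_rF_r^n(\cdot,x_i^n)$ be the force on $i$ in the $n$-system, and let $|q_i|\le\sqrt n$. We use Lemma \ref{l:Sta} for $r\le n^{1/13}$ and \eqref{e:P2} for larger $r$. For large $n$ this gives
\[
|\FF_i^n-\FF_i^{2n}|\le C\log^2n\sum_{r\le n^{1/13}}n^{-1/13}(r+\Delta)^{1/2}+Cn^{-1/52}\log^5n\le n^{-1/60}.
\]
Hence $\FF_i^n$ converges uniformly to a continuous function $\FF_i$. Define $x_i=q_i+tv_i+J\FF_i$. Then $x_i$ is $C^2$, and for all large $n$,
\begin{equation}\label{e:Rat}
|\FF_i^n-\FF_i|+|x_i^n-x_i|\le Cn^{-1/60}\qquad(|q_i|\le\sqrt n,\ t<1).
\end{equation}

Combining \eqref{e:Rat} and \eqref{e:P1}, with $n$ a large multiple of $1+|q_i|^2$, gives the first bound in \eqref{e:Tem} with $p=4$. Thus a particle which visits $B(y,1)$ has $|q_i|\le2|y|+C$. The same argument, with $n$ a large multiple of $1+|y|^2$, gives the second bound with $b=3/2$.

It remains to identify $\FF_i$. Fix $i$, let $R$ be large and take $n=R^{200}$. By \eqref{e:P2},
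\[
\Big|\FF_i^n-\sum_{r\le R}F_r^n(t,x_i^n)\Big|\le CR^{-1/4}\log^5R.
\]
The sums $\sum_{r\le R}F_r^n(t,x_i^n)$ and $\sum_{r\le R}F_r(t,x_i)$ involve only the $O(R^3)$ particles with $|q_j|\le2R$. By \eqref{e:Rat} they differ by at most $CR^3n^{-1/60}=CR^{-1/3}$. Hence $\sum_{r\le R}F_r(t,x_i)\to\FF_i(t)$ uniformly in $t$, and $(x_i)$ is a tempered solution.

\medskip

\emph{Uniqueness.} Let $(x_i)$ and $(y_i)$ be tempered solutions. After increasing $p$, and increasing $b<2$ slightly, both satisfy (i) of Lemma \ref{l:Sta} for all large $n$.

To check (ii), let $r>\sqrt n$ and $|\xi|\le n$. By \eqref{e:Tem}, a particle which contributes to $\nabla F_r(t,\xi)$ or to $\nabla F_r(0,\xi)$ moves by at most $C\log^pr$ and starts in $B(\xi,2r)$. Apply Lemma \ref{l:Goo} with $8r^2$ in place of $n$, so that this ball lies in the period cell. It shows that there are $O(r^3)$ such particles, and that $|\nabla F_r(0,\xi)|\le Cr^{-1}\log^2r$. By \eqref{e:kr}, $|\nabla F_r(t,\xi)|\le Cr^{-1}\log^pr$. The sum over $r>\sqrt n$ is at most $n^{-1/3}$, which gives (ii).

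Letting $n\to\infty$ in Lemma \ref{l:Sta}, we find $x_i-x_j=y_i-y_j$ for all $i,j$. The right sides of \eqref{e:Gen} for the two solutions are then equal, and so $x_i=y_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:Mai} and \ref{t:App}]
Let $S_1=\int_0^Ta^{-1}dt$ and $S_2=\int_0^Ta^{-2}dt$. In the new time $S_2^{-1}\int_0^ta^{-2}\in[0,1)$, Eq. \eqref{e:Eqn} becomes Eq. \eqref{e:Gen} with the kernel $S_1S_2K_\e$, the initial velocities $S_2v_i$, and $g=S_2a/S_1$. This $g$ has integral one. Moreover
\[
|\nabla^mK_\e(x)|\le CG(\e+|x|)^{-2-m}\qquad(m=0,1,2)
\]
with an absolute constant $C$.

In case (1), one constant $C_*$ serves for all $T\le1$, and $S_1S_2\to0$ as $T\to0$. In case (2), one constant $C_*$ serves for all $\e\ge1$, and $|K_\e|+|\nabla K_\e|\le CG\e^{-2}$. So \eqref{e:Ker} holds for small $T$ in the first case and for large $\e$ in the second, and Theorem \ref{t:Gen} applies.
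\end{proof}

\section{Appendix: Estimates for the initial configuration}

The first lemma is deterministic.

\begin{lem}\label{l:Ini}
Let $r\ge2$, and let $r'$ be the element of $\D$ in $(\frac12r^{19/20},r^{19/20}]$. If $h$ is supported in $B(z,5r)$ and $|\nabla h|\le r^{-4}$, then
\[
|\nu_0(h)|\le Cr^{-1/20}+Cr^{-3}\sum_Pe(P),
\]
where $P$ runs over the $r'$-cubes meeting $B(z,5r)$.
\end{lem}

\begin{proof}
On each of these $O((r/r')^3)$ cubes, comparison of $h$ with $h(c_P)$ gives
\[
\Big|\int_Ph\,d\nu_0\Big|\le Cr^{-3}|\nu_0(P)|+Cr'r^{-4}(\mu_0(P)+r'^3)\le Cr^{-3}|\nu_0(P)|+C(r'/r)^4.
\]
Insert $|\nu_0(P)|\le r'^{29/10}+e(P)$ and sum over $P$.
\end{proof}

\begin{lem}\label{l:See}
If $L_0$ and $L_1$ are large enough, then for every $L\ge L_0$ a given $L$-cube is a seed with probability at most $\exp(-L^{3/4})$.
\end{lem}

\begin{proof}
The events (S1) and (S2) have probabilities at most $e^{-cL^3}$ and $C_*L^3\exp(-L^{9/10}/C_*)$. This settles the case $L\le L_1$. For $L>L_1$ we use induction, and bound the two parts of (S3) separately.

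The variables $X_P=(\mu_0(P)+\ell^3)1_{\{P\text{ is a seed}\}}$, indexed by the $\ell$-cubes $P\subset Q$, are independent. By the Cauchy--Schwarz inequality and $\ell\ge\log^2L$,
\[
\E e^{X_P/\ell^3}\le1+C\exp\big(-\tfrac12\log^{3/2}L\big).
\]
There are at most $L^3$ such cubes, so
\[
\PP\Big(\sum_PX_P>\tfrac12L^{9/10}\Big)\le2\exp\Big(-\frac{L^{9/10}}{2\ell^3}\Big).
\]

For an $s$-cube $P$ we have the Poisson tail bound $\PP(|\nu_0(P)|>u)\le2\exp(-u^2/(2s^3+2u))$. Taking $u=s^{29/10}+y$ with $y\ge0$, we get
\[
\PP(e(P)>y)\le2\exp\big(-\tfrac14s^{14/5}-\tfrac14s^{-1/10}y\big).
\]
Hence $\E\exp(\frac18L^{-1/10}e(P))\le1+2\exp(-\frac14s^{14/5})$ for $s\le L$. For each $s\ge\ell^{9/10}$, independence then gives
\[
\PP\Big(\sum_{s\text{-cubes }P\subset Q}e(P)>\frac{L^{9/10}}{4\log L}\Big)\le2\exp\Big(-\frac{L^{4/5}}{32\log L}\Big).
\]
There are at most $2\log L$ values of $s$. The sum of all these probabilities is at most $\exp(-L^{3/4})$ for large $L$.
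\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Goo}]
By Lemma \ref{l:See}, $\Lambda_n$ contains a seed $L$-cube with probability at most $8n^3\exp(-\log^{9/8}n)$.

Let $s_0$ be the element of $\D$ in $[L^{9/10},2L^{9/10})$. For an $s$-cube $P$ with $s_0\le s\le n$, consider the bound
\begin{equation}\label{e:Dis}
|\nu_0(P)|+\frac1s\Big|\int_P(x-c_P)\,d\nu_0\Big|+\Big|\sum_{q_i\in P}v_i\Big|\le Ls^{3/2}.
\end{equation}
Each coordinate on the left is a centred compound Poisson variable. Its logarithmic moment generating function is at most $Cs^3\lambda^2$ for $|\lambda|\le c$. Taking $|\lambda|$ to be a small multiple of $Ls^{-3/2}$, we see that \eqref{e:Dis} fails with probability at most $Ce^{-cL^2}$. There are $O(n^3)$ such cubes in $\Lambda_n$. By the Borel--Cantelli lemma and periodicity, almost surely, for all large $n$, no $L$-cube is a seed and \eqref{e:Dis} holds for all $s$-cubes with $s_0\le s\le n$.

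Suppose that $|\nabla f|\le r^{-4}$. For $s_0\le s\le r$ let $f^{(s)}$ equal $f(c_P)$ on each $s$-cube $P$. By (S1), $|\nu_0(f-f^{(s_0)})|\le Cs_0/r$. For $s<r$, the function $f^{(s)}-f^{(2s)}$ is constant on $s$-cubes, has size $O(sr^{-4})$, and vanishes outside $O((r/s)^3)$ of them. The same is true of $f^{(r)}$ with $s=r$. By \eqref{e:Dis}, each of these terms contributes at most $CLs^{-1/2}r^{-1}$. Summing over $s$ proves \eqref{e:G1}.

Suppose that $|\nabla^2f|\le r^{-5}$. Repeat the argument with the first order Taylor polynomials of $f$ at the centres of the cubes. This gives
\[
|\nu_0(f)|\le Cs_0^2r^{-2}+C\sum_{s\le r}Ls^{1/2}r^{-2}\le CL^2r^{-3/2}.
\]
Finally, apply the piecewise constant decomposition to $\nabla f$, and use $|v_i|\le L^{9/10}$ and the last term of \eqref{e:Dis}. This gives $|\sum_iv_i\cdot\nabla f(q_i)|\le CL^2r^{-2}$, and \eqref{e:G2} follows.
\end{proof}

\end{document}
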